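\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round,authoryear]{natbib}
\usepackage[center,sc]{titlesec}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\D}{\mathbb{D}}
\newcommand{\kl}{{\underline{k}}}
\newcommand{\kr}{{\overline{k}}}
\newcommand{\e}{\bm{e}}

\begin{document}

\title{\textsc{Probabilistic Fixed Ballot Rules\\ on Regular Domains: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Chatterji, Roy, Sadhukhan, Sen and Zeng (2022) proved that a preference domain with minimal richness, diversity and no-restoration is hybrid. They also described all unanimous and strategy-proof random social choice functions on such a domain in terms of probabilistic fixed ballots. We give a short proof of both results in full. It treats any number of voters at once and relies on no earlier theorem.
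\end{abstract}

\section{Introduction}

The purpose of this paper is to give an elementary proof of the characterization theorem of \citet{CRSSZ2022}. That theorem concerns \emph{regular} domains, those with minimal richness, diversity and no-restoration, and it has two parts. First, a regular domain is \emph{hybrid}: single-peakedness can fail only between two threshold alternatives. Second, its unanimous and strategy-proof random social choice functions (RSCFs) are exactly the \emph{probabilistic fixed ballot rules} (PFBRs), subject to a random-dictatorship condition when the thresholds are not consecutive.

The original proof has thirteen lemmas. For the first part, it studies the common initial and final segments of all paths between the two extreme alternatives in a graph attached to the domain. For the second, it settles the two-voter case on the middle interval, proceeds by induction on the number of voters, and then extends the RSCF to a larger domain on which known characterizations apply. It imports six results: the random dictatorship theorem of \citet{G1977}, the characterizations of \citet{EPS2002} and \citet{RS2019}, the ramification argument of \citet{CSZ2014}, and the tops-only and local-global theorems of \citet{KRSYZ2021}.

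None of these results is needed here. Three observations account for most of the saving. The thresholds are the leftmost and rightmost endpoints of the edges that skip an alternative. Strategy-proofness of a PFBR can be read off one formula for the probability of an upper contour set. Most importantly, if an edge lies on a cycle, then the probability that a voter shifts by moving her peak along it does not depend on the other voters. This produces the dictatorial coefficients directly, for any number of voters.

Section \ref{sec:lit} discusses related work and identifies the arguments that we borrow. Section \ref{sec:model} gives the model. Sections \ref{sec:hybrid} and \ref{sec:pfbr} state the two results and outline their proofs, and Section \ref{sec:concl} concludes. The complete proofs are in the Appendix.

\subsection{Relationship with the Literature}\label{sec:lit}

Fixed ballot rules go back to \citet{M1980}, and their probabilistic version to \citet{EPS2002}. No-restoration is due to \citet{S2013}, and the graph of strongly connected alternatives to \citet{CSS2013}. For preferences that are single-peaked on a given graph, \citet{PRS2021} show that the absence of leaves forces random dictatorship. \citet{CZ2023} study deterministic rules on hybrid and related domains. We know of no proof of Theorem \ref{thm:rule} for all regular domains other than the original one.

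Both theorems below belong to \citet{CRSSZ2022}, and we keep several of their ideas.\footnote{Their lemma numbers refer to arXiv:2105.10677.} Our Lemma \ref{lem:avoid} combines their Lemmas 1 and 3, and our Lemma \ref{lem:inclusion} uses the rerouting in their Lemma 2. Property (U) in Appendix \ref{app:rule} is their uncompromising property. A two-voter form of the inequality in our Claim 2 occurs in the proof of their Lemma 11.

Lemma \ref{lem:swap} is also known. On the complete domain it goes back to \citet{G1977}. Its proof, which commutes the swaps of two voters, appears in Lemma 1 of \citet{F2026}, the paper closest to ours in method. Farace also compares profiles of identical rankings to show that a swap has no effect, much as we do at the start of Lemma \ref{lem:tops}. He decomposes strategy-proof rules on domains where a single path avoids restoration for all pairs of alternatives, and does not consider thresholds or ballots. In a regular domain the path may depend on the pair. The conclusion of Lemma \ref{lem:tops} is due to \citet{CZ2018} and \citet{KRSYZ2021}. Our main addition is Lemma \ref{lem:weights}, which applies the commutation argument a second time, on the graph of alternatives.

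\section{The Basic Model}\label{sec:model}

There are alternatives $A=\{a_1,\dots,a_m\}$, $m\geq3$, and voters $N=\{1,\dots,n\}$, $n\geq2$. A preference $P_i$ is a strict linear order on $A$, and $r_1(P_i)$ is its \emph{peak}, or best alternative. An \emph{upper contour set} of $P_i$ consists of its $l$ best alternatives for some $0\leq l\leq m$. A \emph{domain} $\D$ is a set of preferences, and a \emph{profile} is an element $P=(P_i,P_{-i})$ of $\D^n$.

A \emph{swap} of $\{x,y\}$ interchanges two consecutively ranked alternatives $x$ and $y$ and changes nothing else. A \emph{path} is a sequence of one or more distinct preferences in $\D$ in which successive terms differ by a swap.

\begin{definition}
A domain $\D$ is \textbf{regular} if it has the following properties.
\begin{itemize}
\item \textbf{Minimal richness}: every alternative is the peak of a preference in $\D$.
\item \textbf{Diversity}: $\D$ contains a preference and its complete reversal.
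\item \textbf{No-restoration}: for any two preferences in $\D$ and any two alternatives $x,y$, some path between the preferences swaps $\{x,y\}$ at most once.
\end{itemize}
\end{definition}

If the two preferences agree on $\{x,y\}$, such a path never swaps this pair. We label the alternatives so that the reversed preferences, listed from best to worst, are $\underline{P}=(a_1\,a_2\cdots a_m)$ and $\overline{P}=(a_m\cdots a_2\,a_1)$. The words ``left'', ``right'' and ``strictly between'' refer to the order $a_1\prec\dots\prec a_m$, and $[a_s,a_t]=\{a_k:s\leq k\leq t\}$.

Let $\Delta(A)\subset\mathbb{R}^A$ be the set of lotteries, and let $\e_x$ be the lottery that selects $x$ with certainty. An \textbf{RSCF} is a map $\varphi:\D^n\to\Delta(A)$. We write $\varphi_x(P)$ and $\varphi_B(P)$ for the probabilities of $x\in A$ and $B\subseteq A$.

\begin{definition}
An RSCF $\varphi$ is \textbf{unanimous} if $\varphi(P)=\e_x$ whenever all peaks in $P$ equal $x$. It is \textbf{strategy-proof} if $\varphi_U(P)\geq\varphi_U(P_i',P_{-i})$ for every profile $P$, voter $i$, report $P_i'\in\D$ and upper contour set $U$ of $P_i$. It is \textbf{tops-only} if $\varphi(P)$ depends only on $(r_1(P_i))_{i\in N}$.
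\end{definition}

\section{Hybrid Domains}\label{sec:hybrid}

Indices $1\leq\kl<\kr\leq m$ specify two \emph{thresholds} $a_\kl,a_\kr$ and three intervals
\[
L=[a_1,a_\kl],\qquad M=[a_\kl,a_\kr],\qquad R=[a_\kr,a_m].
\]

\begin{definition}\label{def:pref}
A preference $P_i$ is $(\kl,\kr)$\textbf{-hybrid} if
\begin{itemize}
\item[\rm (i)] $yP_ix$ whenever $y$ is strictly between $r_1(P_i)$ and $x$, and $x,y$ are both in $L$ or both in $R$; and
\item[\rm (ii)] the best alternative in $M$ is $a_\kl$ when $r_1(P_i)\in L$, and is $a_\kr$ when $r_1(P_i)\in R$.
\end{itemize}
\end{definition}

It is convenient to merge the two conditions.

\begin{observation}
A preference $P_i$ is $(\kl,\kr)$-hybrid if and only if, for all $x\in A$,
\begin{equation}
\big[\,y\in L\cup R\text{ is strictly between }r_1(P_i)\text{ and }x\,\big]\ \Rightarrow\ [\,yP_ix\,].\tag{H}
\end{equation}
\end{observation}

\begin{proof}
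Condition (H) contains (i), and it gives (ii) on taking $y$ to be a threshold. For the converse, let $y\in L$, the other case being symmetric. If $x\in L$, apply (i). Otherwise $r_1(P_i)\prec y\preceq a_\kl\prec x$. Then $y$ equals $a_\kl$ or is ranked above it by (i), $a_\kl$ is best in $M$ by (ii), and $a_\kr$ is best in $R$ by (i). Transitivity gives $yP_ix$.
\end{proof}

Distinct alternatives $x,y$ are \textbf{strongly connected}, written $x\approx y$, if $\D$ contains two preferences with peaks $x$ and $y$ that differ by a swap of $\{x,y\}$. Let $G$ be the graph on $A$ with these edges $xy$, and let $G^B$ be the subgraph induced by $B\subseteq A$. A \emph{vertex-path} is a path in $G$ with no repeated vertex. A \emph{leaf} of a graph is a vertex with exactly one neighbor in that graph.

\begin{definition}
A domain is a $(\kl,\kr)$\textbf{-hybrid domain} if all its preferences are $(\kl,\kr)$-hybrid and the following conditions hold.
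\begin{itemize}
\item \textbf{Path-inclusion}: every alternative lies on a vertex-path from $a_1$ to $a_m$.
\item \textbf{No-leaf}: if $\kr-\kl>1$, then $G^M$ has no leaf.
\end{itemize}
\end{definition}

\begin{theorem}[\citealp{CRSSZ2022}]\label{thm:domain}
Every regular domain is a $(\kl,\kr)$-hybrid domain for some $1\leq\kl<\kr\leq m$.
\end{theorem}

Appendix \ref{app:domain} gives the proof. The idea is to call an edge $a_sa_t$ \textbf{long} if $|s-t|\geq2$, and to let $M$ be the smallest interval containing all long edges. A vertex-path can then bypass no alternative of $L\cup R$, and no-restoration turns this into (H).

\section{Probabilistic Fixed Ballot Rules and\\ the Characterization}\label{sec:pfbr}

Put $T_k=[a_k,a_m]$ and $T_{m+1}=\emptyset$. Let $S(k,P)=\{i\in N:r_1(P_i)\in T_k\}$.

\begin{definition}
An RSCF $\varphi$ is a \textbf{PFBR} if there are lotteries $(\beta_S)_{S\subseteq N}$, called \textbf{ballots}, that satisfy
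\begin{itemize}
\item \textbf{ballot unanimity}: $\beta_\emptyset=\e_{a_1}$ and $\beta_N=\e_{a_m}$, and
\item \textbf{monotonicity}: $\beta_S(T_k)\leq\beta_{S'}(T_k)$ for all $k$ and all $S\subseteq S'$,
\end{itemize}
and for which $\varphi_{a_k}(P)=\beta_{S(k,P)}(T_k)-\beta_{S(k+1,P)}(T_{k+1})$ for all $P$ and $k$.
\end{definition}

By telescoping, the last requirement is equivalent to
\begin{equation}\label{eq:tail}
\varphi_{T_k}(P)=\beta_{S(k,P)}(T_k)\qquad\text{for all }P\in\D^n\text{ and }1\leq k\leq m.
\end{equation}

\begin{definition}
A PFBR is a $(\kl,\kr)$\textbf{-PFBR} if its ballots satisfy the \textbf{constrained random-dictatorship condition}: there are $\varepsilon_1,\dots,\varepsilon_n\geq0$ with sum one such that $\beta_S(R)=\varepsilon(S)$ and $\beta_S(L)=1-\varepsilon(S)$ for all $S$, where $\varepsilon(S)=\sum_{i\in S}\varepsilon_i$.
\end{definition}

This condition leaves no probability strictly between the thresholds. It is therefore equivalent to
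\begin{equation}\label{eq:crd}
\beta_S(T_k)=\varepsilon(S)\qquad\text{for all }S\subseteq N\text{ and }\kl<k\leq\kr.
\end{equation}

\begin{theorem}[\citealp{CRSSZ2022}]\label{thm:rule}
Suppose that $\D$ is regular.
\begin{itemize}
\item[\rm (i)] There are $1\leq\kl<\kr\leq m$ for which $\D$ is a $(\kl,\kr)$-hybrid domain.
\item[\rm (ii)] For any such pair, the unanimous and strategy-proof RSCFs on $\D$ are exactly the PFBRs if $\kr-\kl=1$, and exactly the $(\kl,\kr)$-PFBRs if $\kr-\kl>1$.
\end{itemize}
\end{theorem}

Appendix \ref{app:rule} gives the proof. For sufficiency, note that an upper contour set is an interval around the peak with some middle alternatives deleted. Truthful reporting maximizes the probability of the interval and minimizes that of each deleted alternative. Necessity takes three steps.

\begin{description}
\item[Step 1.] The effect of one voter's swap is unchanged when another voter swaps a different pair. With unanimity, this makes the RSCF tops-only.
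\item[Step 2.] If an edge lies on a cycle, the other voters can reach any peaks without using it. A voter who moves along it therefore shifts a constant amount of probability. One inequality shows that the same constant applies on every edge of $G^M$.
\item[Step 3.] The ballots are the outcomes at the profiles made up of $\underline{P}$ and $\overline{P}$. We verify \eqref{eq:tail} and \eqref{eq:crd} by moving the peaks one edge at a time.
\end{description}

\section{Conclusion}\label{sec:concl}

The characterization of \citet{CRSSZ2022} follows from the commutation of swaps and elementary facts about paths in a graph. The complete domain and the single-peaked domain are both regular \citep[see][]{S2013}. Hence the argument also proves the random dictatorship theorem of \citet{G1977} and the finite version of the theorem of \citet{EPS2002}, on which the original proof depends.

\appendix
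\section*{Appendix}

\section{Proof of Theorem \ref{thm:domain}}\label{app:domain}

Throughout the Appendix, $\D$ is regular.

\begin{lemma}\label{lem:avoid}
The graph $G$ is connected. If $P_i\in\D$ and $xP_iy$, then some vertex-path from $r_1(P_i)$ to $x$ avoids $y$.
\end{lemma}

\begin{proof}
Take a path from $P_i$ to a preference with peak $x$. At each swap the peak stays fixed or moves along an edge, so the successive peaks contain a vertex-path from $r_1(P_i)$ to $x$. By minimal richness, $G$ is connected. If $xP_iy$, no-restoration lets us choose the path so that $x$ stays above $y$. Then $y$ is never the peak.
\end{proof}

\begin{lemma}\label{lem:inclusion}
The path-inclusion condition holds.
\end{lemma}

\begin{proof}
Let $Q$ be a vertex-path from $a_1$ to $a_m$, and let $x\notin Q$ be a neighbor of $y\in Q$. Since $G$ is connected, it suffices to show that every such $x$ also lies on a vertex-path from $a_1$ to $a_m$. One of $\underline{P},\overline{P}$ ranks $x$ above $y$, so Lemma \ref{lem:avoid} gives a vertex-path from $x$ to $a_1$ or $a_m$ that avoids $y$. Stop it at its first vertex $z$ in $Q$. Now replace the segment of $Q$ with ends $y$ and $z$ by the detour $(y,x,\dots,z)$.
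\end{proof}

If $G$ has long edges, let $a_\kl$ and $a_\kr$ be the leftmost and rightmost of their endpoints. Otherwise, let $(\kl,\kr)=(1,2)$. In both cases every long edge lies in $G^M$. The next lemma completes the proof of the theorem.

\begin{lemma}\label{lem:thresholds}
Every preference in $\D$ satisfies {\rm (H)}, and the no-leaf condition holds.
\end{lemma}

\begin{proof}
No $y\in L\cup R$ is strictly between the ends of an edge. So if such a $y$ is strictly between $r_1(P_i)$ and $x$, it lies on every vertex-path joining them. Lemma \ref{lem:avoid} then rules out $xP_iy$, which proves (H).

Let $\kr-\kl>1$. An alternative strictly between the thresholds has at least two neighbors by Lemma \ref{lem:inclusion}, and all its neighbors are in $M$. The threshold $a_\kl$ has a neighbor $a_t\in M$ with $t\geq\kl+2$. Since $\underline{P}$ ranks $a_{\kl+1}$ above $a_t$, some vertex-path from $a_1$ to $a_{\kl+1}$ avoids $a_t$. This path can leave $L$ only by an edge from $a_\kl$ to another vertex of $M$. Thus $a_\kl$ has a second neighbor in $M$. The same argument with $\overline{P}$ applies to $a_\kr$.
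\end{proof}

\section{Proof of Theorem \ref{thm:rule}}\label{app:rule}

Part (i) is Theorem \ref{thm:domain}. For part (ii), fix any pair for which $\D$ is a $(\kl,\kr)$-hybrid domain. If $x\approx z$, some preference in $\D$ ranks $x$ first and $z$ second. By (H), no alternative of $L\cup R$ is strictly between them. Hence
\begin{equation}\label{eq:long}
\text{every long edge lies in }G^M.
\end{equation}
In particular, a vertex-path with both ends in $M$ stays in $M$, since otherwise it would visit a threshold twice. So $G^M$ is connected.

\medskip
\noindent(\textbf{Sufficiency})
Let $\varphi$ be a PFBR, satisfying \eqref{eq:crd} if $\kr-\kl>1$. When all peaks equal $a_k$, the probability of $a_k$ is $\beta_N(T_k)-\beta_\emptyset(T_{k+1})=1$. Thus $\varphi$ is unanimous.

Let $U$ be a nonempty upper contour set of $P_i\in\D$, and let $[a_s,a_t]$ be the smallest interval containing $U$. Each $a_k\in[a_s,a_t]\setminus U$ is strictly between $r_1(P_i)$ and one of $a_s,a_t$, both of which are ranked above $a_k$. By (H), $\kl<k<\kr$, so \eqref{eq:crd} applies to $k$ and $k+1$. Therefore, at every profile $P'$,
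\[
\varphi_U(P')=\beta_{S(s,P')}(T_s)-\beta_{S(t+1,P')}(T_{t+1})
-\sum_{a_k\in[a_s,a_t]\setminus U}\varepsilon\big(\{j:r_1(P_j')=a_k\}\big),
\]
where the sum is empty if $\kr-\kl=1$. When voter $i$ reports $P_i$, she belongs to the first coalition in this formula and to none of the others. A misreport can only remove her from the first or add her to the others. By monotonicity and $\varepsilon_i\geq0$, it cannot raise $\varphi_U$. Thus $\varphi$ is strategy-proof.

\medskip
\noindent(\textbf{Necessity})
Let $\varphi$ be unanimous and strategy-proof.

\medskip
\noindent\textbf{Step 1} examines the effect of a single swap.

\begin{lemma}\label{lem:swap}
Let $P_i,P_i'\in\D$ differ by a swap of $\{x,y\}$, and put
\[
\delta(P_{-i})=\varphi(P_i',P_{-i})-\varphi(P_i,P_{-i}).
\]
\begin{itemize}
\item[\rm (a)] The vector $\delta(P_{-i})$ is a multiple of $\e_y-\e_x$.
\item[\rm (b)] It is unchanged when a voter $j\neq i$ swaps, within $\D$, a pair other than $\{x,y\}$.
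\item[\rm (c)] It is unchanged when each $P_j$, $j\neq i$, is replaced by whichever of $P_i,P_i'$ agrees with it on $\{x,y\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Strategy-proofness in both directions shows that the swap preserves the probability of every common upper contour set of $P_i$ and $P_i'$. For $z\notin\{x,y\}$, the set $\{z\}$ is the difference of two such sets. So probability can pass only between $x$ and $y$.

(b) Let $P_j,P_j'\in\D$ differ by a swap of $\{u,v\}\neq\{x,y\}$. Suppressing the other voters,
\begin{align*}
&\big[\varphi(P_i',P_j')-\varphi(P_i,P_j')\big]-\big[\varphi(P_i',P_j)-\varphi(P_i,P_j)\big]\\
&\qquad=\big[\varphi(P_i',P_j')-\varphi(P_i',P_j)\big]-\big[\varphi(P_i,P_j')-\varphi(P_i,P_j)\big].
\end{align*}
By (a), the left side is a multiple of $\e_y-\e_x$ and the right side is a multiple of $\e_v-\e_u$. These vectors are linearly independent, so both sides vanish.

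(c) By no-restoration, each replacement can be made along a path that never swaps $\{x,y\}$. Apply (b) at each swap.
\end{proof}

\begin{lemma}\label{lem:tops}
The RSCF $\varphi$ is tops-only.
\end{lemma}

\begin{proof}
A swap that preserves the voter's peak has no effect. Indeed, by Lemma \ref{lem:swap}(c) we may assume that all voters have this peak, and then unanimity applies.

Now let $P_i,P_i'\in\D$ have the same peak $x$, fix $P_{-i}$, and let $z\neq x$. Join the two preferences by a path that keeps $x$ above $z$. Each swap on it either preserves the peak or interchanges two peaks, neither of which is $z$. In both cases the probability of $z$ is unchanged. As $z\neq x$ was arbitrary, $\varphi(P_i,P_{-i})=\varphi(P_i',P_{-i})$. Apply this to one voter at a time.
\end{proof}

We may now picture each voter as located at her peak in $G$. A \emph{move} takes one voter along one edge. By Lemma \ref{lem:tops} and the definition of $G$, a move can be treated as a swap of the two ends of the edge. Lemma \ref{lem:swap}(a) gives:
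\begin{equation}
\text{a move from $x$ to $y$ changes the lottery by a multiple of $\e_y-\e_x$.}\tag{U}
\end{equation}

\noindent\textbf{Step 2} identifies the dictatorial coefficients.

\begin{lemma}\label{lem:weights}
Let $\kr-\kl>1$. There are $\varepsilon_1,\dots,\varepsilon_n\geq0$ with sum one such that a move of voter $i$ from $x$ to $y$ in $G^M$ changes the lottery by $\varepsilon_i(\e_y-\e_x)$, wherever in $A$ the other voters are.
\end{lemma}

\begin{proof}
For $x\approx y$ and $S\subseteq N$, let $w_{xy}(S)$ be the probability of $y$ when the voters in $S$ are at $y$ and the rest are at $x$. By unanimity and (U), the remaining probability $1-w_{xy}(S)$ goes to $x$. Comparisons of these set functions are pointwise.

\medskip
\noindent\textsc{Claim 1}: If the edge $xy$ lies on a cycle, then $w_{xy}$ is additive and $w_{xy}=w_{yx}$.

\smallskip
Deleting the edge $xy$ leaves $G$ connected. The voters other than $i$ can thus travel from any positions to any others without using this edge. By Lemma \ref{lem:swap}(b), a move of $i$ from $x$ to $y$ changes the probability of $y$ by an amount $c_i$ that does not depend on those positions. Start with everyone at $x$ and move the members of $S$ in turn. This gives $w_{xy}(S)=\sum_{i\in S}c_i$. Since $w_{xy}(N)=1$, we also get $w_{yx}(S)=1-w_{xy}(N\setminus S)=w_{xy}(S)$.

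\medskip
\noindent\textsc{Claim 2}: If $x\approx y\approx z$ and $x\neq z$, then $w_{xy}\geq w_{yz}$.

\smallskip
Place $S$ at $z$ and $N\setminus S$ at $x$. By (U), moving $S$ to $y$ would not affect the probability of $x$, which is therefore $1-w_{xy}(S)$. Moving $N\setminus S$ to $y$ instead would not affect the probability of $z$, which is therefore $w_{yz}(S)$. These two probabilities sum to at most one.

\medskip
\noindent\textsc{Claim 3}: The function $w_{xy}$ is the same for all $x,y\in M$ with $x\approx y$, and it is additive.

\smallskip
Take any edge $x_0x_1$ of $G^M$. Since $G^M$ has no leaf, we can extend it to a walk $x_0,x_1,x_2,\dots$ in $G^M$ with $x_{l+1}\neq x_{l-1}$ for all $l\geq1$. Stop at the first $x_p$ that repeats an earlier vertex. The last edge then lies on a cycle. Apply Claim 2 on the way out, Claim 1 at the last edge, and Claim 2 on the way back:
\[
w_{x_0x_1}\geq\dots\geq w_{x_{p-1}x_p}=w_{x_px_{p-1}}\geq\dots\geq w_{x_1x_0}.
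\]
Interchanging $x_0$ and $x_1$ gives the reverse inequality. So $w_{xy}=w_{yx}$ on every edge of $G^M$. For distinct edges $xy$ and $yz$ of $G^M$, Claim 2 now yields
\[
w_{xy}\geq w_{yz}=w_{zy}\geq w_{yx}=w_{xy}.
\]
As $G^M$ is connected, all its edges carry the same function $w$. One of them lies on a cycle, so $w$ is additive. This proves the claim.

\medskip
Put $\varepsilon_i=w(\{i\})\geq0$. These numbers sum to $w(N)=1$. To find the effect of a move of $i$ from $x$ to $y$ in $G^M$, we may assume by Lemma \ref{lem:swap}(c) that every other voter is at $x$ or $y$. If $S\subseteq N\setminus\{i\}$ is the set of those at $y$, the probability of $y$ rises by $w(S\cup\{i\})-w(S)=\varepsilon_i$. The lemma follows from (U).
\end{proof}

\noindent\textbf{Step 3} constructs the ballots. Let $P^S$ be the profile in which the voters in $S$ report $\overline{P}$ and the rest report $\underline{P}$, and put $\beta_S=\varphi(P^S)$. Unanimity gives ballot unanimity. Each $T_k$ is an upper contour set of $\overline{P}$, so strategy-proofness gives $\beta_{S\cup\{i\}}(T_k)\geq\beta_S(T_k)$, and hence monotonicity.

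It remains to prove \eqref{eq:tail}, and also \eqref{eq:crd} when $\kr-\kl>1$. For $k=1$, both sides of \eqref{eq:tail} equal one. Fix $k\geq2$, and say that an edge \emph{crosses} if exactly one of its ends is in $T_k$. By (U), a move along an edge that does not cross changes neither $\varphi_{T_k}(P)$ nor $S(k,P)$. A crossing edge is either $a_{k-1}a_k$ or long.

\medskip
\noindent\emph{Case 1: $\kr-\kl>1$ and $\kl<k\leq\kr$.}
By \eqref{eq:long}, every crossing edge lies in $G^M$. By Lemma \ref{lem:weights}, a move of $i$ into $T_k$ raises both $\varphi_{T_k}(P)$ and $\varepsilon(S(k,P))$ by $\varepsilon_i$, and a move out of $T_k$ lowers both by $\varepsilon_i$. Both are zero when everyone is at $a_1$. Since $G$ is connected,
\[
\varphi_{T_k}(P)=\varepsilon(S(k,P))\qquad\text{for all }P\in\D^n.
\]
Taking $P=P^S$ gives \eqref{eq:crd}, and the same identity then gives \eqref{eq:tail}.

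\medskip
\noindent\emph{Case 2: $\kr-\kl=1$, or $k\leq\kl$, or $k>\kr$.}
By \eqref{eq:long}, no long edge crosses. The connected graph $G$ thus has just one crossing edge, so $T_k$ and $A\setminus T_k$ both induce connected subgraphs. Move the voters in $S(k,P)$ to $a_m$ inside the first, and the other voters to $a_1$ inside the second. The probability of $T_k$ never changes, and its final value is $\beta_{S(k,P)}(T_k)$. This is \eqref{eq:tail}.

\medskip
Hence $\varphi$ is a PFBR, and it is a $(\kl,\kr)$-PFBR if $\kr-\kl>1$. This proves Theorem \ref{thm:rule}.\hfill$\square$

\end{document}
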